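\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\def\A{\mathcal A}
\def\Q{\mathbb Q}

\begin{document}
\title{The number of equimorphy classes of an age}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a conjecture of Pouzet, Sauer and Thomass\'e: in a finite relational language, the countable structures of a given age form a single equimorphy class if the age is cellular, and infinitely many classes otherwise. We also characterise the homogeneous structures whose age has only countably many classes.
\end{abstract}

\section{Introduction}
Given relational structures $M$ and $N$, we write $M\leq N$ if $M$ embeds into $N$, and $M<N$ if in addition $N\not\leq M$. The two structures are \emph{equimorphic} if $M\leq N\leq M$. The \emph{age} of $M$ is the class of finite structures that embed into $M$. Unless stated otherwise, the language is finite and its arities are at most $r$, where $r\geq 2$. Subsets are identified with the substructures they induce, and $\A$ always denotes the age of a countably infinite structure. A \emph{model} of $\A$ is a countable structure whose age is exactly $\A$. We let $\kappa(\A)$ be the number of models of $\A$ up to equimorphy.

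A countable structure is \emph{cellular}~\cite{Schmerl} if it can be partitioned into a finite set and finite tuples $\bar c_{i,n}$, where $i<m$ and $n\in\omega$, in the following way: for every $i$, every permutation of the tuples $\bar c_{i,n}$, $n\in\omega$, extended by the identity, is an automorphism. An age is \emph{cellular} if it has a cellular model. Counting models up to isomorphism was initiated by Macpherson, Pouzet and Woodrow~\cite{MPW}. A cellular age has countably many models, and the remaining case is settled by the following result.

\begin{theorem}[Braunfeld and Laskowski~\cite{BL}]\label{thm:BL}
Every non-cellular age has $2^{\aleph_0}$ pairwise non-isomorphic models.
\end{theorem}

The models constructed for Theorem~\ref{thm:BL} are all equimorphic, so they give no information about $\kappa(\A)$. This number is $\aleph_0$ for equivalence relations, $\aleph_1$ for linear orders (Laver~\cite{Laver}), and $2^{\aleph_0}$ for graphs. Equimorphy is an analytic equivalence relation, so Burgess's theorem~\cite{Burgess} gives $\kappa(\A)\leq\aleph_1$ or $\kappa(\A)=2^{\aleph_0}$. Pouzet, Sauer and Thomass\'e conjectured that the only possible finite value is $1$, and that it is attained precisely by the cellular ages; see~\cite{LPSW,BL,Bweb}. To our knowledge, both parts have remained open. Our main result confirms them.

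\begin{theorem}\label{thm:main}
If $\A$ is cellular, then $\kappa(\A)=1$. Otherwise $\A$ has an infinite chain of models $Y_0<Y_1<\cdots$. In particular, $\kappa(\A)\in\{1,\aleph_0,\aleph_1,2^{\aleph_0}\}$ for every age $\A$.
\end{theorem}

We also address the question of which ages have uncountably many classes. An age is \emph{unstable} if there is a quantifier-free formula $\varphi(\bar x,\bar y)$ such that, for every $m$, some member of the age contains tuples $\bar a_s,\bar b_s$, $s<m$, with $\varphi(\bar a_s,\bar b_t)\iff s\leq t$. A structure is \emph{homogeneous} if all isomorphisms between its finite substructures are restrictions of automorphisms. It is \emph{monadically stable} if its theory stays stable under all expansions by unary predicates.

\begin{theorem}\label{thm:unstable}
Every unstable age has a strictly increasing chain of models of length $\omega_1$.
\end{theorem}

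\begin{theorem}\label{thm:homog}
Let $\A$ be the age of a countably infinite homogeneous structure $M$. Then $\kappa(\A)\leq\aleph_0$ if and only if $M$ is monadically stable.
\end{theorem}

Our method resembles that of the lower bound on big Ramsey degrees of the generic partial order by Balko et al.~\cite{poset}, which builds on work of Laflamme, Sauer and Vuksanovi\'c~\cite{LSV}. There, the structure is laid out level by level in a tree of types so sparingly that every configuration which occurs is unavoidable in every copy of the structure. We do the same with copies replaced by substructures of the same age (Lemma~\ref{lem:levels}). The resulting model has nothing to spare, and this lets us count dispensable parts that are attached to it. To find such parts we use a dichotomy of Laskowski and Terry~\cite{LT}. The case distinction and the two kinds of extensions it leads to follow Braunfeld and Laskowski~\cite{BL,BLcell}.

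All types are quantifier-free, and $\bar a\equiv_B\bar b$ means that $\bar a$ and $\bar b$ have the same type over $B$. The dispensable parts are described by the following definition, which is illustrated at the end of this section.

\begin{definition}\label{def:strands}
A \emph{system of strands} for $\A$ consists of models $M\subseteq W$, a partition of $D=W\setminus M$ into \emph{strands} $P_i$, $i\in\omega$, finite sets $P_i^0\subseteq P_i^1\subseteq\cdots$ with union $P_i$, a finite set $C\subseteq M$, and an integer $k$. Writing $D_n=\bigcup_{i\leq n}P_i^n$, we require:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \textbf{Finiteness:} The tuples of length at most $r$ from $D$ realise finitely many types over $M$.
\item\label{S2} \textbf{Shifting:} For every strictly increasing $\sigma\colon\omega\to\omega$ there is an embedding $W\to W$ which fixes $M$ pointwise and maps each $P_i^n$ into $P_{\sigma(i)}^n$.
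\item\label{S3} \textbf{Narrowness:} For every $j$ there is $c$ such that, for every $n$, the tuples of length at most $k$ from $\bigl(\bigcup_{i<j}P_i\cup\bigcup_{i>n}P_i\bigr)\setminus D_n$ realise at most $c$ types over $M\cup D_n$.
\item\label{S4} \textbf{Tightness:} For every $i$ and every finite $E$ with $C\cup P_i^0\subseteq E\subseteq W$, some tuple of length at most $k$ from $P_i\setminus E$ has a type over $E$ which is not realised in $W\setminus P_i$.
\end{enumerate}
\end{definition}

We prove the lower bound of Theorem~\ref{thm:main} in Section~\ref{sec:lower}, and Theorems~\ref{thm:unstable} and~\ref{thm:homog} in Section~\ref{sec:uncountable}. The upper bound of Theorem~\ref{thm:main} is well known, and we include it for completeness.

\begin{proposition}\label{prop:cellular}
If $\A$ is cellular, then $\kappa(\A)=1$.
\end{proposition}
\begin{proof}
A cellular model $M$ is $\omega$-categorical, so every model $N$ embeds into it. Assume that $N\subseteq M$, and group the tuples $\bar c_{i,n}$ according to $i$ and the set of coordinates that lie in $N$. Moving the finite groups to the finite part shows that $N$ is cellular as well. Hence $M\leq N$.
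\end{proof}

Theorem~\ref{thm:main} fails for infinite languages. Equip $\omega$ with the relations $R_n=\{(n,y):n<y\}$, $n\in\omega$. In a structure of the same age, $\bigcup_nR_n$ is a linear order, and every non-maximal element is the source of exactly one $R_n$. These labels strictly increase along the order, and all of them occur. So there are just two models, of order types $\omega$ and $\omega+1$, and they are not equimorphic.

There are two basic examples of Definition~\ref{def:strands}. For equivalence relations the strands are new infinite classes, and for disjoint unions of paths they are new rays. Tightness says that, wherever a strand is cut, its tail is still recognisable over its head. Narrowness says that finitely many strands can be cut so that only a bounded amount of information crosses the cut. In both examples, $Y_j$ consists of finite pieces of unbounded size together with $j$ whole strands.

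\section{The lower bound}\label{sec:lower}

For the first two lemmas, let $M\subseteq W$ be models such that $D=W\setminus M$ satisfies~\ref{S1}. Let $C\subseteq M$ be finite, and let $D_0\subseteq D_1\subseteq\cdots$ be finite sets with union $D$. Fix $n_0$ such that all the types in~\ref{S1} are realised in $D_{n_0}$. We call a set $X\subseteq M$ \emph{large} if $X\cup D$ is a model.

\begin{lemma}\label{lem:levels}
There are a large set $X\supseteq C$ and finite sets $B_0\subseteq B_1\subseteq\cdots$ with union $X\cup D$ and $B_n\cap D=D_n$ such that the following holds. For every $n$, every tuple $\bar x$ of length at most $n$ from $X\setminus B_n$, and every large $X'\subseteq X$, there is a tuple $\bar x'$ from $X'\setminus B_n$ with $\bar x'\equiv_{B_n}\bar x$.
\end{lemma}
\begin{proof}
Enumerate $\A$ up to isomorphism as $A_0,A_1,\ldots$, and put $X_{-1}=M$ and $B_{-1}=C$. Suppose that $X_{n-1}$ is large and contains $B_{n-1}\cap M$. Choose a finite set $B_n$ with $B_{n-1}\subseteq B_n\subseteq X_{n-1}\cup D$ and $B_n\cap D=D_n$ such that $A_n$ embeds into $B_n\cup D$. Among the large sets $X_n$ with $B_n\cap M\subseteq X_n\subseteq X_{n-1}$, choose one for which the tuples of length at most $n$ from $X_n\setminus B_n$ realise as few types over $B_n$ as possible. There are only finitely many such types, because the language is finite.

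The set $X=\bigcup_n B_n\cap M$ is large and is contained in every $X_n$. If $X'\subseteq X$ is large, then $X'\cup(B_n\cap M)$ is a subset of $X_n$ which was a candidate at step $n$. Thus $X'\setminus B_n$ realises the same types of length at most $n$ over $B_n$ as $X_n\setminus B_n$.
\end{proof}

Fix such $X$ and $B_n$. Given a tuple $\bar y$ from $(X\cup D)\setminus B_n$, we write $\bar y_X$ and $\bar y_D$ for its subtuples lying in $X$ and in $D$. The \emph{$n$-pattern} of $\bar y$ consists of the length of $\bar y$, the positions occupied by $\bar y_D$, and the type of $\bar y_D$ over $M\cup D_n$. Note that it does not record the type of $\bar y_X$.

\begin{lemma}\label{lem:exchange}
Let $n\geq n_0$, let $\bar y$ and $\bar y'$ be tuples of length at most $n$ from $(X\cup D)\setminus B_n$ with the same $n$-pattern, and let $Z\subseteq X\cup D$ be a model. Then the type of $\bar y$ over $B_n$ is realised in $Z\cup\bar y'$.
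\end{lemma}
\begin{proof}
The set $Z\cap X$ is large, so Lemma~\ref{lem:levels} gives a tuple $\bar x$ from $Z\cap X$ with $\bar x\equiv_{B_n}\bar y_X$. In fact $\bar x\equiv_{B_n\cup D}\bar y_X$. Indeed, an atomic formula has at most $r$ parameters from $D$. When its other arguments lie in $M$, we can replace these parameters by a tuple from $D_{n_0}\subseteq B_n$ of the same type over $M$ without changing the truth value. Consequently,
$$(\bar y_X,\bar y_D)\equiv_{B_n}(\bar x,\bar y_D)\equiv_{B_n}(\bar x,\bar y'_D),$$
where the second step uses $\bar x\cup B_n\subseteq M\cup D_n$.
\end{proof}

\begin{theorem}\label{thm:chain}
If $\A$ has a system of strands, then it has an infinite strictly increasing chain of models.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:levels} to the data of Definition~\ref{def:strands} and put
$$Y_j=X\cup\bigcup_{i\text{ odd}}P_i^i\cup\bigcup_{i<j}P_{2i}.$$
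By~\ref{S2} with $\sigma(i)=2(i+n)+1$, each set $X\cup D_n$ embeds into $Y_0$. Hence $Y_0\subseteq Y_1\subseteq\cdots$ are models. It suffices to find, for every $j$, some $j'$ with $Y_{j'}\not\leq Y_j$.

We have $P_i^i\subseteq D_n$ for $i\leq n$, so $(Y_j\cap D)\setminus D_n$ meets only strands $P_i$ with $i<2j$ or $i>n$. By~\ref{S3}, there is $j'$ such that, for every $n$, the tuples of length at most $k$ from $Y_j\setminus B_n$ have fewer than $j'$ different $n$-patterns.

Suppose that $f\colon Y_{j'}\to Y_j$ is an embedding. Choose $n\geq\max(n_0,k)$ so large that the finite set $E=f^{-1}[B_n]$ contains $C$ and all $P_{2i}^0$ with $i<j'$. For each $i<j'$, let $\bar x_i$ be a tuple from $P_{2i}\setminus E$ given by~\ref{S4}. The tuples $f(\bar x_i)$ avoid $B_n$, so $f(\bar x_i)$ and $f(\bar x_{i'})$ have the same $n$-pattern for some $i\neq i'$. By Lemma~\ref{lem:exchange} with $Z=f[Y_0]$, the type of $f(\bar x_i)$ over $B_n$ is realised in $f[Y_0\cup\bar x_{i'}]$. Therefore the type of $\bar x_i$ over $E$ is realised in $Y_0\cup\bar x_{i'}$. This set is disjoint from $P_{2i}$, which contradicts the choice of $\bar x_i$.
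\end{proof}

It remains to construct strands. We say that $\A$ has \emph{unbounded arrays} if there is $\ell$ with the following property: for every $m$, some member of $\A$ has a subset $B$ and $m$ distinct types of $\ell$-tuples over $B$, each realised by $m$ pairwise disjoint tuples. A formula is \emph{mutually algebraic} in $M$ if there is an integer $K$ such that every element of $M$ occurs in at most $K$ tuples satisfying it.

\begin{theorem}[Laskowski and Terry~\cite{LT}]\label{thm:LT}
Let $M$ be a model of an age which does not have unbounded arrays. Then there are a finite set $C\subseteq M$ and a finite set $\Phi$ of mutually algebraic quantifier-free formulas with parameters from $C$ such that every atomic formula is equivalent in $M$ to a Boolean combination of members of $\Phi$.
\end{theorem}

In~\cite{LT} the hypothesis is stated for one atomic formula at a time. For a finite language, it follows from ours by the pigeonhole principle, since any $m$ distinct types already differ over at most $rm^2$ parameters.

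A family of tuples indexed by elements, or by increasing pairs of elements, of a linear order is \emph{indiscernible over $M$} if every order-preserving partial map of the indices induces a partial isomorphism fixing $M$ pointwise. As usual, Ramsey's theorem and compactness turn arbitrarily large finite configurations in $M$ into such families in an elementary extension of $M$. Every countable set between $M$ and an elementary extension of $M$ is a model.

\begin{theorem}\label{thm:strands}
Every non-cellular age has a system of strands.
\end{theorem}
\begin{proof}
Fix a model $M$ of a non-cellular age $\A$.

\smallskip\noindent\emph{Case 1: $\A$ has unbounded arrays, witnessed by $\ell$.}
Take many types as in the definition and split them by an atomic formula. Pick a type $p_0$ from the smaller part, and repeat with the larger part. This gives a long sequence of types $p_u$ and atomic or negated atomic formulas $\varphi_u(\bar x,\bar b_u)\in p_u$ whose negations lie in all later $p_{u'}$. There are finitely many possibilities for $\varphi_u(\bar x,\bar y)$, so a single formula $\varphi$ serves for arbitrarily long sequences.

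Order $I=\omega\times\omega$ lexicographically. In an elementary extension of $M$ we obtain a family of tuples $\bar b_u$ and $\ell$-tuples $\bar a_{u,v}$, for $u<v$ in $I$, which is indiscernible over $M$ and satisfies:
\begin{enumerate}[label=(\roman*)]
\item\label{i} for each $u$, the tuples $\bar a_{u,v}$ are pairwise disjoint;
\item\label{ii} $\varphi(\bar a_{u,v},\bar b_u)$ holds, and $\varphi(\bar a_{u,v},\bar b_{u'})$ fails for $u'<u$.
\end{enumerate}
Let $C$ be the set of entries of $\bar b_u$ in those coordinates that do not depend on $u$. We add $C$ to $M$, which preserves indiscernibility. Let $P_i^n$ consist of the entries outside $C$ of
$$\bar b_{(i,0)},\qquad \bar b_{(i,1)},\qquad \bar a_{(i,1),(i,t)}\quad(2\leq t\leq n+2).$$
Put $P_i=\bigcup_nP_i^n$, $W=M\cup\bigcup_iP_i$ and $k=\ell$.

The sets $M,P_0,P_1,\ldots$ are pairwise disjoint. Indeed, suppose that an entry of $\bar a_{(i,1),(i,t)}$ lies in $M$ or in another strand. By indiscernibility it is also an entry of $\bar a_{(i,1),(i,t+1)}$, contrary to~\ref{i}. Similarly, an entry of $\bar b_u$ which lies in $M$ or in some other $\bar b_{u'}$ does not depend on $u$, and so belongs to $C$.

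Conditions~\ref{S1} and~\ref{S2} are immediate from indiscernibility. A tuple considered in~\ref{S3} involves at most $2k$ indices. Each of them has one of at most $2j+1$ positions relative to the index set $\{(i,t):i\leq n,\ t\leq n+2\}$ of $D_n$. The type of the tuple over $M\cup D_n$ is determined by these positions, the order of the indices, and the coordinates used. This gives~\ref{S3}.

For~\ref{S4}, choose $t$ such that $\bar a=\bar a_{(i,1),(i,t)}$ avoids $E$. By~\ref{ii}, the type of $\bar a$ over $E$ contains $\varphi(\bar x,\bar b_{(i,1)})\wedge\neg\varphi(\bar x,\bar b_{(i,0)})$. No tuple from $W\setminus P_i$ satisfies this formula, because $\bar b_{(i,0)}$ and $\bar b_{(i,1)}$ have the same type over $W\setminus P_i$.

\smallskip\noindent\emph{Case 2: $\A$ does not have unbounded arrays.}
Take $C$ and $\Phi$ from Theorem~\ref{thm:LT}, and let $k$ bound the number of free variables of the members of $\Phi$. In $M$ and in its elementary extensions, a \emph{block} is the set of entries of a tuple satisfying a member of $\Phi$. Two distinct elements are \emph{adjacent} if they lie in a common block. This defines a graph of bounded degree. A \emph{$\Phi$-isomorphism} is a bijection between subsets which preserves the members of $\Phi$ and their negations. Every $\Phi$-isomorphism is a partial isomorphism.

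Suppose that the components of the graph on $M$ have bounded size. Then they fall into finitely many $\Phi$-isomorphism classes, and permuting the components in one class gives an automorphism. Thus $M$ is cellular, a contradiction. Since the degrees are bounded, $M$ therefore contains arbitrarily long geodesic paths. Such paths have long subpaths avoiding the neighbourhood of any given finite set. By compactness, an elementary extension of $M$ contains elements $v_t$ and blocks $w_t\supseteq\{v_t,v_{t+1}\}$, $t\in\omega$, such that $v_s$ and $v_t$ have distance $|s-t|$ and $P=\bigcup_tw_t$ is disjoint from $M$.

By elementarity, every finite subset of $P$ has infinitely many pairwise disjoint $\Phi$-isomorphic copies in $M$. As the degrees are bounded, they can be chosen with no edges between them and no edges to a given finite set. By compactness again, an elementary extension of $M$ contains $\Phi$-isomorphic copies $P_0,P_1,\ldots$ of $P$ such that $M,P_0,P_1,\ldots$ are pairwise disjoint with no edges between them. Let $W$ be the union of these sets, and let $P_i^n$ be the copy of $w_0\cup\dots\cup w_n$ in $P_i$.

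No block contained in $W$ meets two of the parts. Hence the type over $M$ of a tuple from $D$ is determined by its $\Phi$-isomorphism type, and~\ref{S1} and~\ref{S2} follow. If an element of $w_s$ is adjacent to an element of $w_t$, then $|s-t|\leq3$. So a block contained in $W$ which meets $P_i\setminus P_i^n$ can meet $P_i^n$ only in the copy of $w_{n-2}\cup w_{n-1}\cup w_n$. The type over $M\cup D_n$ of a tuple considered in~\ref{S3} is thus determined by its $\Phi$-isomorphism type over a fixed set of at most $3kj$ elements. This gives~\ref{S3}.

For~\ref{S4}, identify $P_i$ with $P$ and take the least $t$ with $w_t\not\subseteq E$. Then $t\geq1$ and $v_t\in w_{t-1}\subseteq E$. Let $\bar x$ enumerate $w_t\setminus E$. The members of $\Phi$ are quantifier-free with parameters from $C\subseteq E$. Hence every tuple from $W$ with the same type over $E$ as $\bar x$ forms a block together with $w_t\cap E$. This block contains $v_t$, so the tuple lies in $P_i$.
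\end{proof}

Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:cellular}, Theorems~\ref{thm:chain} and~\ref{thm:strands}, and Burgess's theorem.

\section{Uncountably many classes}\label{sec:uncountable}

We apply Lemmas~\ref{lem:levels} and~\ref{lem:exchange} to two further choices of $D$. In both cases we finish with the boundedness theorem~\cite[Section~31]{Kechris}: the ranks in an analytic set of countable well-orders, or of well-founded trees, are bounded below $\omega_1$.

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Fix a model $M$. In an elementary extension, take a family $(\bar a_q\bar b_q)_{q\in\Q}$ which is indiscernible over $M$ and satisfies $\varphi(\bar a_p,\bar b_q)\iff p\leq q$. Let $C$ be the set of entries that do not depend on $q$, and add it to $M$. The remaining entries of $\bar a_q\bar b_q$ form a tuple $\bar d_q$. By indiscernibility, these tuples are disjoint from each other and from $M$. Let $F_0\subseteq F_1\subseteq\cdots$ be finite sets with union $\Q$, and put $D_n=\bigcup_{q\in F_n}\bar d_q$ and $D=\bigcup_nD_n$. Then~\ref{S1} holds, and Lemma~\ref{lem:levels} gives $X$ and $B_n$.

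For every infinite $J\subseteq\Q$, the structure $Y_J=X\cup\bigcup_{q\in J}\bar d_q$ is a model. Up to isomorphism it depends only on the order type of $J$. So $Y_J$ is defined for every countably infinite linear order $J$, and $I\leq J$ implies $Y_I\leq Y_J$.

\begin{claim}
If $J\subseteq\Q$ is well-ordered, then $Y_\Q\not\leq Y_J$.
\end{claim}
Suppose that $f\colon Y_\Q\to Y_J$ is an embedding. We call $u$ the \emph{index} of the entries of $\bar d_u$. For every real $\xi\in(0,1)$, choose distinct rationals $q^\xi_t$, $t\in\omega$, converging to $\xi$, and put $\bar y^\xi_t=f(\bar d_{q_t^\xi})$. For fixed $\xi$ these tuples are pairwise disjoint. As $J$ is well-ordered, we can pass to a subsequence such that:
\begin{enumerate}[label=(\alph*)]
\item\label{a} the positions of $\bar y_t^\xi$ with entries in $D$, the coordinates of these entries within their tuples $\bar d_u$, and the order relations between their indices do not depend on $t$;
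\item\label{b} at each of these positions the index strictly increases with $t$, and so has a limit in $\mathbb R\cup\{\infty\}$.
\end{enumerate}
Each limit in~\ref{b} is the supremum of one of the countably many initial segments of $J$. Hence there are $\xi\neq\eta$ with the same data in~\ref{a} and the same limits in~\ref{b}.

Choose rationals $0<p<\xi<p'<1$ with $\eta\notin[p,p']$. Choose $n\geq\max(n_0,|\bar d_p|)$ such that $f$ maps $E=C\cup\bar d_p\cup\bar d_{p'}$ into $B_n$. For large $t$, we have $q_t^\xi\in(p,p')$ and $q_t^\eta\notin[p,p']$, and the tuples $\bar y_t^\xi$ and $\bar y_t^\eta$ avoid $B_n$. Moreover, their corresponding indices lie in the same interval of $\Q\setminus F_n$, so they have the same $n$-pattern.

Apply Lemma~\ref{lem:exchange} with $Z=f[Y_{\{1,2,\ldots\}}]$. It shows that the type of $\bar d_{q_t^\xi}$ over $E$ is realised in $Y_{\Q\setminus[p,p']}$. The tuples $\bar b_p$ and $\bar b_{p'}$ have the same type over this set, and hence also over $C\cup\bar d_{q_t^\xi}$. But $\varphi(\bar a_{q_t^\xi},\bar b_{p'})$ holds and $\varphi(\bar a_{q_t^\xi},\bar b_{p})$ fails. This proves the Claim.

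\smallskip
For a linear order $I$ on $\omega$, let $\omega^I$ be the set of finitely supported functions $I\to\omega$, compared at the largest argument where they differ. If $I$ has an infinite descending sequence, then the functions supported on it are densely ordered, so $\Q\leq\omega^I$. Given a countably infinite ordinal $\alpha$, the set $\{I:Y_{\omega^I}\leq Y_\alpha\}$ is analytic, and by the Claim it consists of well-orders. By boundedness, $Y_\alpha<Y_\beta$ for some countable ordinal $\beta>\alpha$. Iterating, and taking suprema of ordinals at limit steps, gives the required chain.
\end{proof}

The last proof uses two known descriptions of monadic stability.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} (Baldwin and Shelah~\cite{BS}.) If a stable theory is not monadically stable, then there are a formula $\varphi(x,y,z)$ with parameters and elements $a_s,b_t,c_{s,t}$, $s,t\in\omega$, in some structure satisfying the theory, such that $\varphi(a_s,b_t,c_{s',t'})\iff(s,t)=(s',t')$.
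\item\label{II} (Lachlan~\cite{Lachlan}; see Bodor~\cite{Bodor}.) The automorphism group of a countable $\omega$-categorical monadically stable structure contains a permutation group built from the one-point group by finitely many direct products (acting on disjoint unions) and wreath products with $\mathrm{Sym}(\omega)$ (acting on $\omega$ disjoint copies).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
The structure $M$ is $\omega$-categorical, has quantifier elimination, and embeds every model of $\A$.

Suppose first that $M$ is monadically stable. For a group $G$ built as in~\ref{II} and subsets $U,V$ of its domain, write $U\preceq V$ if some pointwise limit of elements of $G$ maps $U$ into $V$. Pointwise limits of automorphisms are embeddings. So it suffices to show, by induction on the construction of $G$, that $\preceq$ is a better-quasi-order with countably many equivalence classes.

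This is clear for one point and for direct products. For a wreath product, a subset is a sequence $(U_n)_{n\in\omega}$. We have $(U_n)\preceq(V_n)$ if and only if there is an injection $\sigma$ with $U_n\preceq V_{\sigma(n)}$ for all $n$. This extends the usual embeddability of sequences, so it is a better-quasi-order by Nash-Williams's theorem~\cite{NW}. Let $\mathcal J$ be the down-set of classes lying below infinitely many terms $U_n$. Only finitely many terms lie outside $\mathcal J$, since otherwise they would contain an infinite non-decreasing subsequence. The class of $(U_n)$ is determined by $\mathcal J$ and the multiset of classes of these exceptional terms, because the other terms can be matched greedily. A countable well-quasi-order has countably many down-sets, which completes the induction.

\smallskip
Now suppose that $M$ is not monadically stable. By Theorem~\ref{thm:unstable} and quantifier elimination, we can assume that $M$ is stable. Take $\varphi$ from~\ref{I}; we can assume that it is quantifier-free, with parameters in a finite set $C\subseteq M$. In $a_s$, $b_t$ and $c_{s,t}$ we call $s$ the \emph{row index} and $t$ the \emph{column index}, and we regard rows and columns as disjoint sets. By the product Ramsey theorem and compactness, these elements can be chosen in an elementary extension of $M$ so that order-preserving maps of the rows and of the columns preserve types over $M$. In a stable theory, indiscernible sequences are indiscernible sets. So all permutations of the rows and of the columns preserve types over $M$. It follows that the elements are distinct and lie outside $M$, and that the set $D$ of all of them satisfies~\ref{S1}.

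Take $X$ and $B_n$ from Lemma~\ref{lem:levels}. For a bipartite graph $H$ between rows and columns, put
$$Y_H=X\cup\{a_s,b_s:s\in\omega\}\cup\{c_{s,t}:(s,t)\in H\}.$$
This is a model whenever $H$ contains every finite complete bipartite graph.

\begin{claim}
If $X\cup D\leq Y_H$, then $H$ contains an infinite path.
\end{claim}
Let $f$ be an embedding, and denote images under $f$ by primes. The \emph{shape} of a tuple from $Y_H$ records which entries lie in $X$, the letter ($a$, $b$ or $c$) of each other entry, and the equalities between their indices. By Ramsey's theorem, there is an infinite set $S$ of even numbers such that the shape of the tuple listing $f[C]$, the elements $a'_s,b'_s$ for $s\in F$, and the elements $c'_{s,t}$ for $s<t$ in $F$, is the same for all four-element sets $F\subseteq S$. From now on, all subscripts come from $S$. Each of the three families $a'$, $b'$, $c'$ lies entirely in $X$ or entirely in $D$.

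Call an index of $a'_s$ \emph{private} if it is not shared by all $a'_u$, and similarly for $b'_s$. A private index of $a'_s$ or $b'_s$ occurs neither in $f[C]$ nor in a member of the three families whose subscripts omit $s$. Otherwise, by the choice of $S$, we could vary $s$ while keeping that occurrence fixed.

Let $s<u<t$. If $a'$ lies in $D$, then $c'_{s,t}$ has a private index of $a'_s$. Otherwise some permutation of rows and columns sends $a'_s$ to $a'_u$ and fixes $f[C]$, $b'_t$ and $c'_{s,t}$. This gives $\varphi(a_u,b_t,c_{s,t})$, which is false. If $a'$ lies in $X$, then so does $c'$. Otherwise, since the shapes agree, some permutation sends $c'_{s,t}$ to $c'_{u,t}$ and fixes $f[C]$ and $b'_t$. It also fixes $a'_s\in X$, which gives the false statement $\varphi(a_s,b_t,c_{u,t})$. Varying the second subscript gives the same two conclusions for $b'$. Hence the three families lie all in $X$ or all in $D$.

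Suppose that they lie in $X$. Fix $s<u$ and $n\geq2$ with $f[C]\cup\{a'_s,a'_u\}\subseteq B_n$, and take $t>u$ with $b'_t,c'_{s,t}\notin B_n$. Let $Z$ consist of $X$ and the elements of $D$ all of whose indices are odd. Then $Z$ is a model, so $f[Z]\cap X$ is large. By Lemma~\ref{lem:levels}, the type of $(b'_t,c'_{s,t})$ over $B_n$ is realised in $f[Z]$. So there are $y,z\in Z$ with $\varphi(a_s,y,z)\wedge\neg\varphi(a_u,y,z)$. This is impossible, because exchanging the rows $s$ and $u$ fixes $C$, $y$ and $z$.

So the families lie in $D$. The two indices of $c'_{s,t}$ are then a private index $g(s)$ of $a'_s$ and a private index $h(t)$ of $b'_t$. Thus $g(s)$ and $h(t)$ are adjacent in $H$ for all $s<t$. For $s_0<s_1<t_0<s_2<t_1<s_3<\cdots$, the sequence $g(s_0),h(t_0),g(s_1),h(t_1),\ldots$ is an infinite path. This proves the Claim.

\smallskip
Identify both the rows and the columns with $\omega^{<\omega}$. For a tree $T\subseteq\omega^{<\omega}$, let $H(T)$ consist of the pairs of comparable nodes of $T$. If $T$ has infinite height, then $Y_{H(T)}$ is a model. If $T$ has an infinite branch, then $X\cup D\leq Y_{H(T)}$. If $T$ is well-founded, then $H(T)$ has no infinite path. Indeed, a tail of such a path would avoid the root and hence stay above one of its children, and repeating this argument would produce an infinite branch.

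By the Claim, for every well-founded $T_0$ the analytic set $\{T:Y_{H(T)}\leq Y_{H(T_0)}\}$ consists of well-founded trees, so their ranks are bounded. Well-founded trees of infinite height have unbounded ranks. The corresponding models therefore meet uncountably many equimorphy classes.
\end{proof}

\end{document}
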